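# ENDEMIC EQUILIBRIA BELOW THE INVASION THRESHOLD IN HOUSEHOLD EPIDEMICS WITH TEMPORARY IMMUNITY

Claude

*Autonomous unpublished manuscript*

In a population divided into households, a disease can invade if and only if the household reproduction number $R_*$ exceeds one. For SIS epidemics, the same condition is known to decide whether the disease can be endemic. We show that this fails for the two standard endemic models with immunity, the SIRS model and the SIR model with demography. Let the households have size $n$, and let immune individuals be replaced by susceptible ones at rate $n^{-a}$. When $1/3<a<1/2$, endemic equilibria exist down to $R_*=\exp(-n^{1-2a+o(1)})$, and there are at least two of them for every $R_*$ between this value and one. When $a>1/2$, the endemic threshold tends to one. The proofs combine fade-out estimates, a change of measure and a restart argument.

**1. Introduction.** Household models describe epidemics with two levels of mixing: frequent contacts inside groups, and occasional contacts with the population at large. Their basic parameter is $R_*$, the mean number of outside contacts made during an outbreak that starts from one case in a susceptible household [5]. A single case can cause a major epidemic exactly when $R_*>1$.

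For an endemic disease, one would also like to know that bringing $R_*$ below one eliminates the infection. This is true when recovery gives no immunity. The household SIS model was introduced by Ball [2] and studied further in [9, 15]. Forien and Pardoux [8] prove that it has a unique endemic equilibrium when $R_*>1$, and that the infection disappears when $R_*\le1$.

With temporary immunity, the monotonicity available in the SIS case is lost. Equilibria of the household SIRS model have been computed numerically [16], and a theory of endemic household models is among the challenges listed in [3]. To our knowledge, it has not been decided whether $R_*=1$ remains the endemic threshold. We prove that it does not, and that the endemic threshold can be arbitrarily close to zero.

*The model.* A household of size $n$ is described by its numbers $(S,I)$ of susceptible and infectious members, the others being immune. When it receives outside contacts at rate $r$, its transitions are

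$$
\begin{aligned}
(S,I)&\to(S-1,I+1)&&\text{at rate }(\beta I+r)S/n,\\
(S,I)&\to(S,I-1)&&\text{at rate }I,\\
(S,I)&\to(S+1,I)&&\text{at rate }\omega(n-S-I),\\
(S,I)&\to(S+1,I-1)&&\text{at rate }\nu I.
\end{aligned}
$$

We call these infection, recovery, waning and death, and write $L_r$ for the generator. The choice $\nu=0$ gives the SIRS model. The choice $\nu=\omega$ gives the SIR model with demography, in which everyone dies at rate $\omega$ and is replaced by a susceptible. Both choices are allowed throughout.

The population consists of $M$ households. Each infective contacts a uniformly chosen member of the population at rate $\lambda$, so $r$ equals $\lambda$ times the average number of infectives per household. As $M\to\infty$, the proportions $u(t)$ of households in the various states solve

$$
\frac{du}{dt}=uL_{r(t)},\qquad r(t)=\lambda\langle u(t),I\rangle, \tag{1}
$$

where $\langle u,g\rangle$ is the mean of $g$ under $u$. An *endemic equilibrium* is a stationary solution with $\langle u,I\rangle>0$.

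*The two thresholds.* Call a household isolated if $r=0$. For an isolated household, let $\tau$ be the first time that $I=0$, and set

$$
v(s,i)=E_{s,i}\int_0^\tau I_t\,dt,\qquad V=v(n-1,1),\qquad T=\max_{s,i}E_{s,i}\,\tau .
$$

Then $R_*=\lambda V$. Varying $\lambda$ with the other parameters fixed, define

$$
R_c=\inf\{R_*:\text{ (1) has an endemic equilibrium}\}.
$$

The question is whether $R_c=1$. For $r>0$, let $\pi_r$ be the stationary law of the irreducible generator $L_r$, and put $\rho(r)=\langle\pi_r,I\rangle/r$. As in [9], endemic equilibria correspond to the solutions of $\rho(r)=1/\lambda$.

LEMMA 1.1. *For every $r>0$, we have $\pi_r(I\ge1)\le rT$ and*

$$
\rho(r)=\sum_{s\ge1,\,i\ge0}\pi_r(s,i)\,\frac sn\,\bigl(v(s-1,i+1)-v(s,i)\bigr). \tag{2}
$$

*Moreover, $R_c=V/\sup\rho\le1$, and there are at least two endemic equilibria whenever $R_c<R_*<1$.*

PROOF. Since $L_0v=-I$, the identity $\langle\pi_r,L_rv\rangle=0$ gives (2). The same identity for the function $(s,i)\mapsto E_{s,i}\tau$ gives the bound on $\pi_r(I\ge1)$.

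The only stationary law of $L_0$ is the point mass at $(n,0)$, so $\pi_r$ converges to it as $r\to0$. Hence $\rho(0+)=V$. Since $\rho$ is continuous and $\rho(r)\le n/r$, the remaining claims follow from the intermediate value theorem. $\square$

*Main results.* From now on, $\beta>1$ and $a>0$ are fixed, $\omega=n^{-a}$, and $n$ is large. The positive constants $c$ and $C$ depend only on $\beta$ and $a$ and may change from line to line.

When susceptibles are replenished very slowly, every outbreak in a household ends before replenishment matters. In this case $R_*$ is asymptotically the right threshold parameter.

THEOREM 1. *If $a>1/2$, then $R_c\to1$ as $n\to\infty$.*

On the other side of $a=1/2$, the two thresholds are far apart.

THEOREM 2. *If $1/3<a<1/2$, then for all large $n$,*

$$
\exp\bigl(-Cn^{1-2a}\log^5n\bigr)\le R_c\le\exp\bigl(-cn^{1-2a}\bigr).
$$

*For every $R_*\in(R_c,1)$, there are at least two endemic equilibria.*

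The mechanism is as follows. An outbreak in a fully susceptible household exhausts the susceptibles, and survives the ensuing trough with probability at most $e^{-c/\omega}$. This is the only kind of outbreak that $R_*$ takes into account. A second introduction, arriving when the susceptibles have just recovered to their critical level, causes a much milder outbreak. It may then keep the household infected for a time at least $\exp(cn\omega^2)$. Two introductions into the same household are negligible during an invasion, but not once the disease is established.

The next result shows that persistence below the invasion threshold occurs for an open set of initial conditions, and also in the finite population.

THEOREM 3. *Let $1/3<a<1/2$. There is $c>0$ such that the following holds for all large $n$ and all $\lambda\in[\exp(-cn^{1-2a}),n^{-3}]$. We have $R_*\le5n^{-2}$, and there is a nonempty open set $\mathcal U$ of initial proportions with these properties.*

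(a) *In every solution of* (1) *starting in $\mathcal U$, at least half of the households are infected at all times.*

(b) *There is $c'=c'(n,\lambda,\beta,a)>0$ such that, for all large $M$, the population of $M$ households started in $\mathcal U$ has at least half of its households infected until time $e^{c'M}$, with probability at least $1-e^{-c'M}$.*

Several ingredients of this mechanism are familiar. Fade-out after a first outbreak is studied by asymptotic methods in [12, 18]. Long persistence above a critical community size goes back to Bartlett [4]; see also [11, 14]. In ecology, immigration is known to produce multiple equilibria in metapopulation models [10]. The single-household estimates we need are proved below.

Our households are large, and are best thought of as communities. We make no claim about households of family size, about the exponents $a\le1/3$ and $a=1/2$, or about uniqueness of the equilibrium when $R_*>1$.

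Section 2 bounds the duration of an outbreak from above and deduces Theorem 1. Section 3 shows that rare introductions make a household into a long-lived reservoir, which gives Theorem 2. Theorem 3 is proved in Section 4.

**2. Proof of Theorem 1.** We use coordinates centered at the deterministic equilibrium of an isolated household. Set

$$
\mu=1+\nu,\qquad m=\frac{\omega(n-\mu n/\beta)}{1+\omega},\qquad x=S+I-\frac{\mu n}{\beta}-m,\qquad j=I-m .
$$

Let $b=\beta S/n$ and $w=\omega(n-S-I)$. In an isolated household, infection, recovery, waning and death change $(x,I)$ by

$$
(0,1),\quad(-1,-1),\quad(1,0),\quad(0,-1)
$$

at the respective rates $bI$, $I$, $w$ and $\nu I$. We have

$$
b-\mu=\frac\beta n(x-j),\qquad w=m-\omega x, \tag{3}
$$

as well as $|x|\le n$, $b\le\beta$, $w\le\omega n$ and $c\omega n\le m\le\omega n$. Dynkin's formula for $x$ gives

$$
E_{s,i}\tau\le v(s,i)\le n+\omega n\,E_{s,i}\tau. \tag{4}
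$$

We will often use the inequality

$$
e^{-y}\le1-y+y^2\qquad\text{for }|y|\le1. \tag{5}
$$

In the four lemmas of this section, the household is isolated.

*Fade-out estimates.* Let $K=64\beta$ and $\theta_0=(1-1/\beta)/(12K)$. For $\theta\le\theta_0$, set $J=\lceil K\theta^2n\rceil$ and

$$
D(\theta)=\{1\le I<J,\ -\theta n<x<6K\theta n\}.
$$

The first lemma says that, outside this box, the infection dies in the next trough.

LEMMA 2.1. *Let $a\le1$, $\sqrt\omega\le\theta\le\theta_0$ and $t\ge1$. From every state outside $D(\theta)$,*

$$
P(\tau>2t+\theta/\omega)\le Cnt\bigl(e^{-c\theta^2t}+e^{-c\theta^2/\omega}+e^{-c\theta^3n}\bigr). \tag{6}
$$

*From the state $(S,I)=(n-1,1)$,*

$$
P(\tau>3/\omega)\le e^{-c/\omega}\qquad\text{and}\qquad P(\tau\le3/\omega,\ x_\tau<0)\ge c. \tag{7}
$$

PROOF. Note that $J\le2K\theta^2n\le\theta n$. An infected state outside $D(\theta)$ falls under one of the three cases below. We show that each case leads to extinction or to the next case.

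*Case 1: $x\ge6K\theta n$ and $1\le I<J$.* Let $\sigma$ be the first time that $I\in\{0,J\}$ or $x<2\theta n$. Before $\sigma$, (3) gives $b-\mu\ge\theta$. With $k=8/\theta$ and $h=1/(I+k)$,

$$
L_0h=-Ih\Bigl(\frac b{I+k+1}-\frac\mu{I+k-1}\Bigr)\le-\frac{\theta I}{2(I+k+1)}\,h\le-c\theta^2h.
$$

Hence $P(\sigma>t)\le Cne^{-c\theta^2t}$.

Next let $Y=I+\theta x/2$ and $\kappa=1/(\beta+3)$. Waning only increases $Y$. Before $\sigma$, the other transitions have total rate at most $(\beta+2)I$, change $Y$ by at most 2, and contribute a drift of at least $\theta I/2$. By (5), $\exp(-\kappa\theta Y/8)$ is a supermartingale up to time $\sigma$. If $x_\sigma<2\theta n$, then

$$
Y_0-Y_\sigma\ge3K\theta^2n-J-\theta^2n\ge\theta^2n.
$$

This event therefore has probability at most $e^{-c\theta^3n}$.

*Case 2: $I\ge J$ and $x>-\theta n$.* Now let $\sigma$ be the first time that $x\le-\theta n$ or $I\le J/2$. Before $\sigma$, we have $I\ge32\theta^2n\ge32\omega n$, so

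$$
L_0e^{x/n}\le\bigl(2\omega-I/(2n)\bigr)e^{x/n}\le-\theta^2e^{x/n}.
$$

Hence $P(\sigma>t)\le Ce^{-\theta^2t}$. To control the exit point, let

$$
Y=\min(I,J)-4\beta\theta\min(x,2\theta n),\qquad F=e^{-\kappa\theta Y}.
$$

Suppose that $J/2<I<J$. If $x\ge2\theta n$, then $L_0Y\ge(b-\mu)I\ge\theta I$. If $-\theta n<x<2\theta n$, then

$$
L_0Y\ge-2\beta\theta I+4\beta\theta(I-\omega n)\ge\theta I.
$$

The jumps of $Y$ have size at most 1 and total rate at most $(\beta+3)I$, so (5) gives $L_0F\le0$ in both situations.

When $I\ge J$, we have $Y\ge J-8\beta\theta^2n$ and $L_0F\le CnF$. When $I_\sigma\le J/2$, we have $Y_\sigma\le J/2+8\beta\theta^2n$. These two levels differ by at least $16\beta\theta^2n$. Dynkin's formula thus yields

$$
P(\sigma\le t,\ I_\sigma\le J/2)\le(1+Cnt)e^{-c\theta^3n}.
$$

*Case 3: $x\le-\theta n$.* Let $t_0=\theta/(4\omega)$. The number of wanings by time $t_0$ is dominated by a Poisson variable of mean $\theta n/4$. So $x$ remains at most $-\theta n/2$ until $t_0$, except with probability at most $e^{-c\theta n}$. While this holds,

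$$
b-\mu\le-\theta/2+\beta\omega\le-\theta/4,
$$

and $e^{\theta s/4}I_s$ is a supermartingale. Therefore $\tau\le t_0$ and $x_\tau<0$, except with probability at most $e^{-c\theta n}+ne^{-\theta^2/(16\omega)}$.

The strong Markov property now gives (6). For (7), take $\theta=\theta_0$ and $t=1/\omega$. The state $(n-1,1)$ falls under Case 1, which proves the first bound. In Case 1, $(\mu/(\mu+\theta_0))^I$ is a supermartingale, so that case ends with $I=0$ with probability at most $2/(2+\theta_0)$. Otherwise, up to an event of probability $o(1)$, the process goes through Cases 2 and 3. This proves the second bound. $\square$

*A change of measure.* Inside the box, the household performs weakly damped oscillations. We perturb the infection rate so as to cancel the damping, and estimate the cost of doing so. Suppose that

$$
\omega\log^2n\le\theta^2\le n^{-1/4}\qquad\text{and}\qquad\theta^3n\ge\log^2n. \tag{8}
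$$

LEMMA 2.2. *Let $a\le1$, assume* (8)*, and let $\sigma$ be the exit time from $D(\theta)$. From every state,*

$$
P\bigl(\sigma\le C(\theta^2n+\theta/\omega)\bigr)\ge\tfrac14\exp(-C\theta^4n\log n).
$$

PROOF. We may start in $D(\theta)$. Let $\psi$ be the digamma function and $\ell(I)=\psi(I+1)-\psi(m+1)$. Then $\ell$ has the sign of $j$, and $\ell(I+1)-\ell(I)=1/(I+1)$.

Write $m_I=\max(I,m)+1$. Since $1/z\le\psi'(z)\le2/z$ for $z\ge1$,

$$
|j|/m_I\le|\ell|\le C(\log n)|j|/m_I.
$$

For the upper bound, treat the cases $|j|\le m_I/2$ and $|j|>m_I/2$ separately. Thus, in $D(\theta)$,

$$
j^2\le J\,j\ell\qquad\text{and}\qquad m_I\ell^2\le C(\log n)\,j\ell. \tag{9}
$$

Let $\varepsilon=20\beta J/n$, which is of order $\theta^2$. Define a law $\tilde P$, with generator $\tilde L$, by replacing $b$ with $\tilde b=b+\varepsilon\ell$ inside $D(\theta)$. Both $b$ and $\tilde b$ lie in $[1/2,2]$ there. Consider

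$$
H=\frac{\beta x^2}{2n}+I-m\ell,
$$

a discrete version of the classical Lyapunov function for the SIRS equations (see, for instance, [13]). We have $\tilde Lx=-j-\omega x$ and $\tilde L\ell=\tilde b-\mu-\tilde b/(I+1)$. Using (3), we get

$$
\begin{aligned}
\tilde LH&\ge\varepsilon j\ell-\frac\beta n(j^2+\omega x^2)+\frac{m\tilde b}{I+1},\\
\tilde L(x\ell)&=\frac\beta n(x^2-xj)+(\varepsilon-\omega)x\ell-j\ell-\frac{x\tilde b}{I+1}+1.
\end{aligned}
$$

Let $G=H+4\omega x\ell$. We bound the cross terms by

$$
4|xj|\le x^2+4j^2,\qquad4\varepsilon|x\ell|\le x^2/n+4\varepsilon^2n\ell^2.
$$

Since $4\omega|x|\le m/2$ in $D(\theta)$, these bounds and (9) give

$$
\tilde LG\ge\Bigl(\varepsilon-4\omega-\frac{5\beta J}n-C\varepsilon^2\log n\Bigr)j\ell+\frac m{4(I+1)}\ge\frac\varepsilon2\,j\ell+\frac m{4(I+1)}.
$$

Up to and including time $\sigma$, we have $|G|\le C\theta^2n$. Also $m+1\le Cm$, because $a\le1$. Hence

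$$
\tilde E\int_0^\sigma\Bigl(\varepsilon j\ell+\frac{m+1}{I+1}\Bigr)dt\le C\theta^2n. \tag{10}
$$

By convexity, in $D(\theta)$,

$$
\frac{m+1}{I+1}\ge1-\frac j{m+1}=1+\frac{\tilde Lx+\omega x}{m+1}\ge\frac12+\frac{\tilde Lx}{m+1}.
$$

Since $|x|\le C\theta n$ up to time $\sigma$, it follows from (10) that $\tilde E\sigma\le C(\theta^2n+\theta/\omega)$. Let $t_1$ be twice this bound, so that $\tilde P(\sigma\le t_1)\ge1/2$.

By (9) and (10), the relative entropy of $\tilde P$ with respect to $P$, up to time $\min(\sigma,t_1)$, satisfies

$$
\mathcal H\le\tilde E\int_0^\sigma I\Bigl(\tilde b\log\frac{\tilde b}b-\tilde b+b\Bigr)dt\le2\varepsilon^2\tilde E\int_0^\sigma I\ell^2dt\le C\theta^4n\log n.
$$

The entropy inequality $\tilde P(B)\log(1/P(B))\le\mathcal H+\log2$, applied to $B=\{\sigma\le t_1\}$, finishes the proof. $\square$

LEMMA 2.3. *If $1/3<a<1/2$, then $T\le\exp(Cn^{1-2a}\log^5n)$. If $a>1/2$, then $\omega T\to0$.*

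PROOF. Suppose first that $a\le1$. Under (8), the right side of (6) tends to zero for $t=\theta^{-2}\log^2n$. Applying Lemmas 2.2 and 2.1 in turn, and starting afresh after each failure, we obtain

$$
T\le C\bigl(\theta^2n+\theta/\omega+\theta^{-2}\log^2n\bigr)\exp(C\theta^4n\log n).
$$

For $1/3<a<1/2$, take $\theta^2=\omega\log^2n$. For $1/2<a\le1$, take $\theta^2=n^{-g}$ with $1/2<g<\min(a,2/3)$. Both choices satisfy (8) and give the stated conclusion. For $a>1$, (4) gives $T\le2n$, so $\omega T\to0$ again. $\square$

*Comparison with the SIR epidemic.* Let $N_k$ be the total size of an SIR epidemic with one initial infective, $k$ susceptibles, infection rate $\beta/n$ per pair and removal rate $\mu$. Suppose that $k/n\to\alpha>1/\beta$, and let $z$ be the positive root of $1-z=e^{-\alpha\beta z}$. By the classical threshold theorem ([1], Chapter 4), $N_k/k$ converges in law to a variable equal to 0 with probability $1/(\alpha\beta)$ and to $z$ otherwise. Thus

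$$
EN_k/n\to\Gamma(\alpha):=(\alpha-1/\beta)z,
$$

and $\Gamma$ is positive and continuous.

LEMMA 2.4. *If $a>1/2$, then $V/n$ and $\max_sv(s,1)/n$ both tend to $\Gamma(1)$.*

PROOF. We use Sellke's construction [17]. Start from $(s,1)$. The $l$th case has an exponential infectious period $\xi_l$ of rate $\mu$. The initial susceptibles receive standard exponential thresholds $\zeta_1,\dots,\zeta_s$. Individuals who become susceptible later receive $\zeta_n,\zeta_{n+1},\dots$ in turn. All these variables are independent. An individual is infected when $(\beta/n)\int I\,dt$, counted from the moment it became susceptible, reaches its threshold. On the same space we may take

$$
N_k=\min\Bigl\{p\ge1:\ \#\{l\le k:\zeta_l\le\tfrac\beta n(\xi_1+\dots+\xi_p)\}<p\Bigr\}.
$$

Let $N$ be the total number of cases, so that $EN=\mu v(s,1)$. Let $B$ be the number of wanings and deaths up to time $\tau$. Then $N\le n+B$, and $EB\le\omega nT=o(n)$ by Lemma 2.3.

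Suppose that $s=n-1$. Every initial susceptible whose threshold is at most $(\beta/n)(\xi_1+\dots+\xi_N)$ has been infected by time $\tau$. Hence $N\ge N_{n-1}$, and $\liminf V/n\ge\Gamma(1)$.

For any $s$, the occurrence of case $p+1$ requires $p$ of the thresholds in use to be at most $(\beta/n)(\xi_1+\dots+\xi_p)$. Hence $N\le N_{\lceil(1+\delta)n\rceil}$ on the event $B\le\delta n$, and

$$
EN\le EN_{\lceil(1+\delta)n\rceil}+(1+1/\delta)EB\le(\Gamma(1+\delta)+o(1))n,
$$

uniformly in $s$. Letting $\delta\to0$ proves the lemma. $\square$

PROOF OF THEOREM 1. Let $\pi_r$ be an endemic equilibrium with $R_*\le1$. Since $L_rx=w-I$, we have $\langle\pi_r,I\rangle\le\omega n$. Therefore

$$
r\le\lambda\omega n\le\omega n/V\le C\omega.
$$

By (4) and Lemma 2.3, $\max v\le2n$. Separating the terms with $i=0$ in (2), and using Lemmas 1.1, 2.3 and 2.4, we get

$$
1/\lambda=\rho(r)\le\max_sv(s,1)+2nrT\le(1+o(1))V.
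$$

Thus $R_*\ge1-o(1)$, uniformly over such equilibria. Since $R_c\le1$, the theorem follows. $\square$

**3. Proof of Theorem 2.** In this section $1/3<a<1/2$. The assumption $a>1/3$ means that $1-2a<a$. So, by (7) and Lemma 2.3,

$$
E_{n-1,1}\tau\le3/\omega+e^{-c/\omega}T\le4/\omega.
$$

Together with (4), this shows that

$$
1/2\le V\le5n. \tag{11}
$$

The lower bound in Theorem 2 follows at once, since (2) gives $\sup\rho\le\max v\le nT$, and so $R_c\ge1/(2nT)$.

For the upper bound, we study a household $X_t=(S_t,I_t)$ that receives outside contacts at a deterministic, possibly time-dependent rate $r(t)$.

*A long-lived state.* Let $q=\beta/(2nm)$, and define

$$
\Phi=\exp(-I/m-qx^2),\qquad W=I\Phi,\qquad A=j^2+\omega x^2,\qquad\mathcal Z=\{A\le13\beta n\}.
$$

Everywhere, $W\le m$ and $I^2\Phi\le m^2$. The set $\mathcal Z$ is nonempty. Since $n\omega^2\to\infty$, we have $I=(1+o(1))m$ and $qx^2=o(1)$ on $\mathcal Z$, so $W\ge m/3$ there.

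LEMMA 3.1. *There is a constant $c_1>0$ such that, with*

$$
\gamma=c_1\omega,\qquad f=e^{-\gamma W},\qquad\eta=e^{-\gamma m/3},
$$

*the following holds for every $r\in[0,1]$: $L_rW\ge W/m$ outside $\mathcal Z$, $f\le\eta$ on $\mathcal Z$, and $L_rf\le\eta$ everywhere.*

PROOF. When $I=0$, the function $W$ takes its minimum value 0, so $L_rW\ge0$ and $L_rf\le0$. Suppose that $I\ge1$. Since $e^y\ge1+y$, each transition changes $W$ by at least the amount $\delta$ shown below.

| Transition | Rate | $\delta$ |
|---|---|---|
| Infection from inside | $bI$ | $-\Phi(j+1)/m$ |
| Infection from outside | $rS/n\le1$ | $-W/m$ |
| Recovery | $I$ | $\Phi[(j-1)/m+q(I-1)(2x-1)]$ |
| Waning | $w$ | $-qW(2x+1)$ |
| Death | $\nu I$ | $\Phi(j-1)/m$ |

Let $\Sigma_1$ and $\Sigma_2$ be the sums of $\delta$ and of $\delta^2$, weighted by the rates. Then

$$
\frac{\Sigma_1}W\ge-\frac{(b-\mu)j}m+2qx(I-w)-\frac{b+\mu+1}m-2qx-q(I-1+w).
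$$

By (3), the first two terms add up to $\beta A/(nm)$. The other terms add up to at least $-6\beta/m$. Hence

$$
L_rW\ge\Sigma_1\ge\frac{\beta W}{nm}(A-6n),
$$

which proves the first claim. The second follows from $W\ge m/3$ on $\mathcal Z$.

The bounds $W\le m$, $I^2\Phi\le m^2$ and $w\le Cm$ give $|\delta|\le C$ and

$$
\Sigma_2\le CW\Bigl(\frac{j^2+1}{m^2}+\frac{x^2+1}{n^2}+\frac1m\Bigr)\le\frac{C_1}\omega\,\frac{W(A+n)}{nm}
$$

for a constant $C_1$. Take $c_1=1/(2C_1)$. By (5),

$$
L_rf\le f(-\gamma\Sigma_1+\gamma^2\Sigma_2)\le-\frac{\gamma Wf}{2nm}(A-13\beta n).
$$

The right side is nonpositive outside $\mathcal Z$, and is at most $C\gamma\eta\le\eta$ on $\mathcal Z$. $\square$

Note that $\eta\le\exp(-cn^{1-2a})$. Since $f=1$ when $I=0$, a household started in $\mathcal Z$ is unlikely to lose the infection within a time much shorter than $1/\eta$.

*Reaching the long-lived state.* Suppose now that

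$$
\eta^{1/4}\le\lambda\le n^{-3}\qquad\text{and}\qquad\lambda/2\le r(t)\le n\lambda\quad\text{for all }t. \tag{12}
$$

We use a restart argument of the kind applied to large clusters without immunity in [6], Section 4. Each introduction soon either dies out or becomes long-lived, so many attempts can be made within the lifetime of a successful one.

LEMMA 3.2. *Let $t_*=\exp(\log^3n)$. Under* (12)*, from every state and starting time, the mean time needed to reach $\mathcal Z\cup\{I=0\}$ is at most $2t_*$.*

PROOF. Take $\theta^2=\omega\log^2n$. In $D(\theta)$, both $I/m$ and $qx^2$ are at most $C\log^2n$, so $W\ge\exp(-C\log^2n)$. By Lemma 3.1 and Dynkin's formula, the mean exit time from $D(\theta)\setminus\mathcal Z$ is at most $m^2\exp(C\log^2n)=o(t_*)$.

At the exit time, the household is in $\mathcal Z$ or outside $D(\theta)$. In the latter case, it receives no outside contact during the next $3/\omega$ units of time, except with probability at most $3n\lambda/\omega=o(1)$. By (6) with $t=1/\omega$, it then reaches $\{I=0\}$ in that period with probability $1-o(1)$.

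So $\mathcal Z\cup\{I=0\}$ is reached within time $t_*$ with probability at least $1/2$. The Markov property gives the result. $\square$

LEMMA 3.3. *Let $\Lambda=\eta^{-3/4}$. Under* (12)*, from every initial state, $Ef(X_\Lambda)\le1/4$.*

PROOF. Let $\sigma$ be the hitting time of $\mathcal Z$. Until $\sigma$, the household alternates between healthy periods, during which $I=0$, and outbreaks, which end on reaching $\mathcal Z\cup\{I=0\}$. Given the past, an outbreak has mean length at most $2t_*$, by Lemma 3.2.

Without outside contacts, a healthy household reaches $(n,0)$ in mean time at most $(1+\log n)/\omega$. The probability of an outside contact during this time is at most

$$
n\lambda(1+\log n)/\omega=o(1). \tag{13}
$$

At $(n,0)$, infection is introduced at rate at least $\lambda/2$. Thus a healthy period has conditional mean length at most $3/\lambda$.

Define a trial to be two consecutive healthy periods together with the outbreak following each, stopped at $\sigma$. The trial succeeds if it reaches $\mathcal Z$. Conditionally on the past, it can succeed through the following steps.

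1. The first healthy period reaches $(n,0)$, so the first outbreak starts from $(n-1,1)$. By (13), this has probability $1-o(1)$.
2. That outbreak reaches $\mathcal Z$, or ends with $I=0$ and $x<0$. This has probability at least $c$, by (7) and because $3n\lambda/\omega=o(1)$. In the first event the trial has already succeeded.
3. During the second healthy period, $x$ increases by unit steps and enters $[0,1)$. By (13), this has probability $1-o(1)$.
4. The next transition is an infection from outside. At this point $S\ge n/\beta$ and the total jump rate is at most $n$, so this has probability at least $\lambda/(2\beta n)$.
5. The second outbreak ends in $\mathcal Z$. It starts with $I=1$ and $x\in[0,1)$, so $W\ge1/2$. By Lemma 3.1, $W$ is a submartingale until the outbreak ends. As $W\le m$ and $W=0$ when $I=0$, this step has probability at least $1/(2m)$.

Each trial therefore succeeds with conditional probability at least $p=c\lambda/n^2$. It follows that

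$$
E\sigma\le2t_*+\frac{6/\lambda+4t_*}p\le\frac{Cn^2t_*}{\lambda^2}\le Cn^2t_*\eta^{-1/2}.
$$

By Markov's inequality, $P(\sigma>\Lambda)\le Cn^2t_*\eta^{1/4}=o(1)$. Applying Lemma 3.1 from time $\sigma$ on, we conclude that

$$
Ef(X_\Lambda)\le P(\sigma>\Lambda)+\eta+\eta\Lambda=o(1).\qquad\square
$$

PROOF OF THEOREM 2. Apply Lemma 3.3 with $\lambda=\eta^{1/4}$, the constant rate $r=\lambda/2$ and the initial law $\pi_r$. This gives $\pi_r(I=0)\le\langle\pi_r,f\rangle\le1/4$, and so $\rho(r)\ge\eta^{-1/4}$. By Lemma 1.1 and (11),

$$
R_c\le5n\eta^{1/4}\le\exp(-cn^{1-2a}).
$$

The lower bound was proved after (11), and the existence of two equilibria is part of Lemma 1.1. $\square$

**4. Proof of Theorem 3.** Choose $c>0$ so that $\eta^{1/4}\le\exp(-cn^{1-2a})$ for all large $n$. Every $\lambda$ in the statement then satisfies the first condition in (12), and $R_*\le5n^{-2}$ by (11). Let

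$$
\mathcal U=\{u:\langle u,f\rangle<1/3\}.
$$

This set is open in the simplex of proportions, and contains every law supported on $\mathcal Z$.

A solution $u(t)$ of (1) is the law of one household driven by the rate $r(t)=\lambda\langle u(t),I\rangle$, which is at most $n\lambda\le1$. Suppose that $\langle u(0),f\rangle\le1/3$. By Lemma 3.1, for $0\le t\le\Lambda$, the proportion of healthy households is at most

$$
\langle u(t),f\rangle\le1/3+\eta\Lambda\le2/5. \tag{14}
$$

In particular, $r(t)\ge\lambda/2$ on $[0,\Lambda]$. The values of $r$ after time $\Lambda$ do not affect $u(\Lambda)$, so Lemma 3.3 applies and gives

$$
\langle u(\Lambda),f\rangle\le1/4. \tag{15}
$$

Iterating (14) and (15) proves (a).

For (b), fix $n$ and $\lambda$, and let $U^M(t)$ denote the proportions in the population of $M$ households. This is a density-dependent Markov chain with Lipschitz rates on a compact simplex. Let $u$ be the solution of (1) with $u(0)=U^M(0)$. The exponential form of the law of large numbers for such chains ([7], Section 4) provides $c_2,C_2>0$, independent of $M$ and of the initial state, such that

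$$
P\Bigl(\sup_{t\le\Lambda}\|U^M(t)-u(t)\|_1>1/12\Bigr)\le C_2e^{-c_2M}.
$$

Suppose that $\langle U^M(0),f\rangle\le1/3$ and that this exceptional event does not occur. By (14), the proportion of healthy households stays at most $2/5+1/12<1/2$ on $[0,\Lambda]$. By (15) and $0\le f\le1$, we have again $\langle U^M(\Lambda),f\rangle\le1/3$.

The Markov property and a union bound over $\lceil e^{c_2M/3}\rceil$ consecutive intervals of length $\Lambda$ now prove (b), with $c'=c_2/3$. $\square$
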